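\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf The data-driven localized waves of the derivative nonlinear Schr\"odinger equation with doubly exponential accuracy by a regular IPINN approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five localized waves of the derivative nonlinear Schr\"odinger equation (DNLS) were learned by Pu, Peng and Chen, to within a few percent, with an improved physics-informed neural network (IPINN). We prove that these waves, and all nonsingular Darboux transforms of zero or of a plane wave, can be learned on any bounded window with an error that is doubly exponentially small in the depth and in the number of samples. For uniform error $\eps$ with high probability, a $\tanh$ network of width $40$ needs only $O(\log\log(1/\eps))$ layers, initial-boundary data and collocation points. The network is found from the data in $\exp(O((\log\log(1/\eps))^2))$ real arithmetic operations. Conversely, at this width each of the five waves requires at least $c(\log\log(1/\eps))^{1/3}$ layers, even when very large weights are allowed. The results are theoretical and asymptotic.

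\medskip
\noindent\emph{Key words: Localized waves; Derivative nonlinear Schr\"odinger equation; Physics-informed neural networks; Landen transformation; Doubly exponential convergence}
\end{abstract}

\section{Introduction}

Physics-informed neural networks (PINNs) solve a differential equation by fitting a network to the equation and to a small set of data \cite{RPK}. The IPINN adds a trainable slope to each neuron and a slope recovery term to the loss \cite{JKK}. A basic question about these methods is how small the network and the data set can be for a prescribed accuracy.

The DNLS is an integrable model of Alfv\'en waves and short optical pulses \cite{KN}. We consider it on a window $\Omega=[L_0,L_1]\times[T_0,T_1]$:
\begin{equation}\label{dnls}
\begin{cases}
f[q]:=q_t+\ii q_{xx}+(|q|^2q)_x=0,\\
q(x,T_0)=q_0(x),\quad q(L_0,t)=q_{\rm lb}(t),\quad q(L_1,t)=q_{\rm ub}(t).
\end{cases}
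\end{equation}
We say that a solution $q=u+\ii v$ is of \emph{Darboux type} if $q=F/G$, where $F,G$ are finite sums of terms $cx^jt^l\e^{\alpha x+\beta t}$ with complex $c,\alpha,\beta$, and $G\ne0$ on $\Omega$. The determinant formulas for Darboux transforms of zero or of a plane wave have this form at every order \cite{XHW,GLL}.

Following \cite{PLC}, Pu, Peng and Chen \cite{PPC} applied the IPINN to five such solutions: a rational solution, a soliton, a periodic wave, a rogue wave and a rogue periodic wave. They used nine layers of $40$ neurons, $100$ to $600$ data and $10000$ to $20000$ collocation points. Their relative $L^2$ errors lie between $2.0\times10^{-2}$ and $8.8\times10^{-2}$. They could not reach the order $10^{-3}$, and observed that the results deteriorate on longer time windows. Gauss--Newton optimizers have since brought PINN experiments close to machine precision for several equations, including the nonlinear Schr\"odinger equation \cite{WC}.

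On the theoretical side, the estimates of \cite{MM,DJM} bound the error of a PINN by its loss plus a quadrature term that decays algebraically in the number of points. Error bounds for dispersive equations on the line are given in \cite{ACFMV,FMV}. Analytic functions are approximated by $\tanh$ networks whose size is a power of $\log(1/\eps)$ \cite{DLM,OSX}, and a general theory of emulating numerical algorithms by networks is developed in \cite{KBKCS}. Sizes polynomial in $\log\log(1/\eps)$ are known for networks with rational activations \cite{BNT,TT}, and for the square function with a specially designed activation \cite{HZ}. The closest of these works is that of Tang and Townsend \cite{TT}, who use the arithmetic-geometric mean to approximate $\tanh$ by rational networks of size $O((\log\log(1/\eps))^3)$. Their logarithmic lower bound for smooth activations concerns bounded parameters and targets that depend on $\eps$.

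In this paper we show that $O(\log\log(1/\eps))$ neurons and samples suffice for every solution of Darboux type, with the activation, width and loss of \cite{PPC}. The bound accounts for approximation, sampling and optimization. To our knowledge, no earlier PINN estimate converges doubly exponentially in the network size or in the number of samples. We also prove that, for the five waves, no rate of a faster type is possible unless the weights are extraordinarily large.

Section 2 describes the method and states the two main theorems. Section 3 constructs the networks. Section 4 shows that the waves can be learned from data. Section 5 proves the lower bound, and Section 6 concludes.

\section{The regular IPINN method}

\subsection{The network and the loss}
Consider a fully connected network with input $(x,t)$, $D$ hidden layers and an affine output $q_\theta=u_\theta+\ii v_\theta$. Neuron $j$ computes
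\[
y_j=\tanh z_j,\qquad z_j=\nu a_j(\mathbf W_j\cdot\mathbf y+b_j),
\]
where $\mathbf y$ is the output of the preceding layer, $a_j$ is a trainable slope and $\nu$ is a fixed scaling factor. By \emph{weights} we mean the products $\nu a_j\mathbf W_j$ and the output weights. With $40$ neurons per layer, the number of weights and biases is $P=1640D-1438$. The loss of \cite{PPC} is $Loss=Loss_q+Loss_f+Loss_a$, where
\[
Loss_q=\frac1{N_q}\sum_{i=1}^{N_q}|q_\theta(x^i,t^i)-q^i|^2,\quad
Loss_f=\frac1{N_f}\sum_{i=1}^{N_f}|f[q_\theta](x_f^i,t_f^i)|^2,\quad
Loss_a=\Big(\frac{N_a}{D}\sum_{d=1}^D\e^{\bar a^d}\Big)^{-1}.
\]
Here $q^i$ are the initial-boundary data, $\bar a^d$ is the mean slope in layer $d$, and $N_a\ge1$.

We use the following coordinates $\theta\in\R^P$: the weights, the values $c_j\in(-1,1)$ of the neurons at the centre of $\Omega$, and the values of $u_\theta,v_\theta$ there. The biases are recovered from $\artanh c_j$. We write $w_j=z_j-\artanh c_j$.

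\subsection{The regular networks and the training system}
A small loss alone does not exclude overfitting \cite{DBB}, so we control the network in a complex neighbourhood of $\Omega$. Fix $\rho>0$. If $[L_0,L_1]$ has centre $x_c$ and half-length $\ell$, put
\[
X(\xi)=x_c+\rho\artanh\big(\xi\tanh(1+\ell/\rho)\big).
\]
This maps the unit disc conformally onto a neighbourhood of $[L_0,L_1]$ lying within distance $2\rho$ of it. Define $T(\tau)$ in the same way from $[T_0,T_1]$. Let
\[
\Phi=(X,T),\qquad U_s=\Phi(\{|\xi|<s,\ |\tau|<s\}),\qquad U=U_1.
\]
Fix $r_0<r_1<r_2<1$ with $\Omega\subset U_{r_0}$. A network is \emph{$K$-regular} if $u_\theta,v_\theta$ extend holomorphically to $U_{r_1}$ with modulus at most $K$.

The \emph{coefficients} of a function $\varphi$ are the Taylor coefficients of $\varphi\circ\Phi$ at $0$. Let $\Pi_M\varphi$ be the corresponding Taylor polynomial of total degree $M$, regarded as a function of $(x,t)$. Cauchy's estimate for the homogeneous parts gives
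\begin{equation}\label{tail}
\sup_{U_{(1-\delta)s}}|\varphi-\Pi_M\varphi|\le\delta^{-1}(1-\delta)^M\sup_{U_s}|\varphi|.
\end{equation}

For an integer $m$, set
\[
\eta=\e^{-2^m},\qquad B=\e^{m^22^m},\qquad M=m^42^m,\qquad \gamma=\tfrac14(1-r_2)^2,\qquad p_\theta=\Pi_Mq_\theta .
\]
Training consists in finding $\theta$ that satisfies the following system.
\begin{itemize}
\item[(T1)] All weights have modulus at most $B$, and $|c_j|<1$.
\item[(T2)] The coefficients of order at most $M$ are bounded by $\gamma$ for every $w_j$, and by $4\gamma(K-1)$ for $u_\theta$ and $v_\theta$.
\item[(T3)] With $p_\theta$ in place of $q_\theta$, one has $Loss_q+Loss_f\le2\eta^2$.
\end{itemize}
We then set all slopes equal to $2^{m+1}$ and rescale $\mathbf W_j,b_j$ accordingly. This leaves $q_\theta$ unchanged and gives $Loss_a\le\eta^2$. The procedure uses the equation, the samples and the numbers $m,D,\rho,K$. It does not use a formula for $q$.

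\subsection{The main results}
Below, $c$ and $C$ denote positive constants that may change from line to line and never depend on $m$.

\begin{theorem}\label{main}
Let $q$ be a solution of Darboux type on $\Omega$. Fix a sufficiently large integer $C_0$, a sufficiently small $\rho$, and then a sufficiently large $K$. For large $m$, take $D=C_0m$ hidden layers of $40$ neurons. Draw independently $2P$ uniform points on each of the three data sides of $\Omega$, and $2P$ uniform collocation points in $\Omega$. Suppose that $|q^i-q(x^i,t^i)|\le\eta$ for all $i$.
\begin{itemize}
\item[(a)] The system {\rm(T1)--(T3)} is solvable, and a solution can be found in $\e^{Cm^2}$ real arithmetic operations. Every solution is a $K$-regular network with $Loss\le4\eta^2$.
\item[(b)] With probability at least $1-2^{-P}$, every $K$-regular network of this architecture with $Loss\le4\eta^2$ satisfies
\begin{equation}\label{rate}
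\max_\Omega|q_\theta-q|\le\exp(-c\,2^m/m^2).
\end{equation}
\end{itemize}
\end{theorem}

For small $\eps$, the choice $m=\lceil2\log_2\log(1/\eps)\rceil$ gives error at most $\eps$ with
\[
D,\ P,\ N_q,\ N_f=O(\log\log(1/\eps)).
\]
Operations are counted in the real-number model of \cite{BPR}, in which the output is represented exactly through real roots of univariate polynomials.

\begin{theorem}\label{lower}
Let $q=u+\ii v$ be one of the five waves of \cite{PPC}. There is a constant $C$ such that every fully connected $\tanh$ network with $N$ hidden neurons, $P$ parameters, arbitrary biases and weights bounded by any number $B\ge16$ satisfies
\begin{equation}\label{lb}
\max_{0\le x\le1/2}|u_\theta(x,0)-u(x,0)|\ge(\log B)^{-\exp(CPN^2)}.
\end{equation}
\end{theorem}

The segment in \eqref{lb} lies in all five windows of \cite{PPC}. At width $40$ we have $PN^2=O(D^3)$. Hence uniform error $\eps$ forces $D\ge c(\log\log(1/\eps))^{1/3}$ whenever $B\le\exp\exp\sqrt{\log(1/\eps)}$. The weights in Theorem \ref{main}(a) are far below this limit.

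\section{The deep networks for the localized waves of the DNLS}

\subsection{The arithmetic layers}
A \emph{stage} maps at most ten variables $y$ to at most ten new variables. It forms at most four squares $\ell(y)^2$ and at most three exponentials $\e^{\ell(y)}$, with real affine functions $\ell$, and returns real affine combinations of these and of the $y_i$. A product costs two squares. A \emph{program} is a composition of stages with input $(x,t)$ and two outputs. The next lemma uses the standard finite-difference emulation of polynomials \cite{Pin,DLM}.

\begin{lemma}\label{emul}
Suppose that a program has $D$ stages, that its constants and its variables on $U$ are bounded by $H\ge2$, and that the arguments of its exponentials are bounded by $\gamma/2$ on $U$. There is $C=C(\gamma)$ such that, for $0<h\le H^{-2CD}$, some network with $D$ hidden layers of $40$ neurons reproduces the outputs on $U$ with error at most $hH^{CD}$. Its weights are at most $H^Ch^{-2}$, and its $w_j$ are holomorphic with $|w_j|\le\gamma$ on $U$.
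\end{lemma}

\begin{proof}
For complex $y$ with $|hy|$ small,
\[
\frac{\tanh hy}{h}=y+O(h^2|y|^3),\qquad
\frac{\tanh(1+hy)+\tanh(1-hy)-2\tanh1}{h^2\tanh''(1)}=y^2+O(h^2|y|^4).
\]
For $|y|\le1$,
\[
\frac{1+\tanh\frac12(y+\log h)}{2h}=\frac{\e^y}{1+h\e^y}=\e^y+O(h).
\]
So one layer of $10+8+3\le40$ neurons reproduces a stage with error $hH^{O(1)}$. Consecutive affine maps are merged, and unused neurons get zero parameters. Each exact stage has Lipschitz constant $H^{O(1)}$ within distance $H^{-O(1)}$ of the exact values. By induction, the error after $d$ stages is at most $hH^{Cd}\le H^{-CD}$. For large $C$ the perturbed arguments of the exponentials are therefore at most $\gamma$, and the quantities $hy$ are at most $\gamma/2$. This gives $|w_j|\le\gamma$.
\end{proof}

\subsection{The Landen layers}
A $\tanh$ neuron supplies real exponentials, but the waves also oscillate. We pass from the former to the latter by Landen's transformation of theta functions. Its use for evaluating elementary functions is classical \cite{Bre,BB}. We apply it in a form that needs neither square roots nor divisions of variables.

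\begin{lemma}\label{landen}
Fix $A>0$. For large $m$, $2m+2$ stages compute $\cos y$ with error $O(\eta^3)$, uniformly for complex $|y|\le A$. They use two working variables of size $O(1)$, constants of size $O(1/\eta)$, and exponentials with arguments $O(2^{-m})$.
\end{lemma}

\begin{proof}
Let $\vartheta_\pm(z,\lambda)=\sum_{n\in\mathbb Z}(\pm1)^n\e^{-\lambda n^2+2\ii nz}$. Landen's identities read
\begin{align*}
\vartheta_+(z,\lambda)^2+\vartheta_-(z,\lambda)^2&=2\vartheta_+(0,2\lambda)\vartheta_+(2z,2\lambda),\\
\vartheta_+(z,\lambda)\vartheta_-(z,\lambda)&=\vartheta_-(0,2\lambda)\vartheta_-(2z,2\lambda).
\end{align*}
Indeed, in the double sums on the left the terms with $n+n'$ odd cancel, and the remaining terms are reindexed by $(n\pm n')/2$. For $0\le j\le2m$ put $\lambda_j=2^{j-m}$ and
\[
\alpha_j=\frac{\vartheta_+(2^{j-2m-1}y,\lambda_j)}{\vartheta_+(0,\lambda_j)},\quad
\beta_j=\frac{\vartheta_-(2^{j-2m-1}y,\lambda_j)}{\vartheta_-(0,\lambda_j)},\quad
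\mu_j=\frac{\vartheta_-(0,\lambda_j)^2}{\vartheta_+(0,\lambda_j)^2+\vartheta_-(0,\lambda_j)^2}.
\]
The theta constants are positive, so $0<\mu_j<1$. Dividing the identities by their values at $z=0$ gives
\begin{equation}\label{rec}
\alpha_{j+1}=(1-\mu_j)\alpha_j^2+\mu_j\beta_j^2,\qquad \beta_{j+1}=\alpha_j\beta_j .
\end{equation}
Each step of \eqref{rec} is one stage.

Let $\zeta=2^{-m-1}y$. Poisson summation gives
\[
\vartheta_\pm(\lambda_0\zeta,\lambda_0)=\sqrt{\pi/\lambda_0}\;\e^{-\lambda_0\zeta^2}\sum_n\e^{-\pi^2n^22^m}\cosh(2\pi n\zeta),
\]
with $n\in\mathbb Z$ for $\vartheta_+$ and $n\in\mathbb Z+\frac12$ for $\vartheta_-$. Since $\pi^2>9$, the numbers $\alpha_0,\beta_0$ differ by $O(\eta^9)$ from
\[
\tilde\alpha_0=\e^{-\lambda_0\zeta^2},\qquad
\tilde\beta_0=\tfrac12\big(\e^{-\lambda_0\zeta^2+\pi\zeta}+\e^{-\lambda_0\zeta^2-\pi\zeta}\big).
\]
Two stages compute these, and we run \eqref{rec} from them.

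All four starting values have modulus at most $\exp(C4^{-m})$. A step of \eqref{rec} at most squares the maximum norm, so both orbits stay bounded by $\e^C$ for $2m$ steps. Their difference grows by a factor at most $2\e^C$ per step. Thus $|\tilde\alpha_{2m}-\alpha_{2m}|\le\e^{O(m)}\eta^9$. Finally $\vartheta_+(y/2,2^m)=1+2\eta\cos y+O(\eta^4)$, whence
\[
\frac{\vartheta_+(0,2^m)\tilde\alpha_{2m}-1}{2\eta}=\cos y+O(\eta^3).
\]
This affine map is absorbed into the last stage.
\end{proof}

\subsection{The approximation of the waves}
\begin{proposition}\label{approx}
In the setting of Theorem \ref{main}, some network has weights at most $B$ and satisfies $|w_j|\le\gamma$ and $|u_\theta-u|+|v_\theta-v|\le\eta^2$ on $U$.
\end{proposition}

\begin{proof}
Multiplying $F$ and $G$ by a positive multiple of $\bar G$, write $u=F_1/G_0$ and $v=F_2/G_0$ with $0<G_0\le1$ on $\Omega$. Each of $F_1,F_2,G_0$ is a finite real combination of terms $x^jt^l\e^{\ell_1}\cos\ell_2$, with $\ell_1,\ell_2$ real affine in $(x,t)$. For small $\rho$ we have $\sup_U|1-G_0|<1$.

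Evaluate the terms one after another, keeping $x$, $t$, three partial sums, one partial product and two working variables. Obtain $\e^{\ell_1}$ from $\e^{\ell_1/2^m}$ by $m$ squarings, and $\cos\ell_2$ from Lemma \ref{landen}. After $O(m)$ stages we have $\tilde F_1,\tilde F_2,\tilde G_0$ with errors $O(\eta^3)$ on $U$.

Next apply Goldschmidt's division step $(r,s)\mapsto(r(1+s),s^2)$, starting from $(1,1-\tilde G_0)$. After $2m$ steps,
\[
r=\frac{1-(1-\tilde G_0)^{4^m}}{\tilde G_0}=\frac1{G_0}+O(\eta^3),
\]
and all intermediate values are bounded. One more stage forms $r\tilde F_1$ and $r\tilde F_2$. Identity stages bring the total to $C_0m$. The required $C_0$ depends only on the number and degrees of the terms.

Apply Lemma \ref{emul} with $H=\eta^{-2}$ and $h=\eta^3H^{-2CD}$. The total error is $O(\eta^3)$, and the weights are at most $\exp(O(m2^m))\le B$.
\end{proof}

\section{The data-driven localized waves of the DNLS}

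By Cauchy's estimates and \eqref{tail}, for large $m$ every $K$-regular network satisfies
\begin{equation}\label{surr}
\|q_\theta\|_{C^2(\Omega)}\le C,\qquad
\max_\Omega\big(|q_\theta-p_\theta|+|f[q_\theta]-f[p_\theta]|\big)\le C\e^{-cM}\le\eta^2 .
\end{equation}
The advantage of $p_\theta$ is that it depends polynomially on $\theta$.

\begin{lemma}\label{poly}
The coefficients of order $n\ge1$ of $w_j,u_\theta,v_\theta$ are polynomials in $\theta$ of degree at most $4Dn$. Consequently, the values of $|p_\theta-q|^2$ and $|f[p_\theta]|^2$ at any point of $\Omega$ are polynomials in $\theta$ of degree at most $24DM$.
\end{lemma}

\begin{proof}
We have $y_j=\sum_{l\ge0}\pi_l(c_j)w_j^l$, where $\pi_l$ is a polynomial of degree $l+1$. Suppose that the coefficients of order $n$ of $w_j$ have degree at most $\beta n$ for all $n\ge1$. Since $w_j$ has no constant term, those of $y_j$ have degree at most $\beta n+n+1$. Those of the next layer then have degree at most $(\beta+3)n$. In the first layer $\beta=1$, so for the outputs $\beta=3D+1\le4D$. The last assertion follows because $f$ is cubic.
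\end{proof}

\subsection{The solution of the training system}
\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $K$ with $4\gamma(K-1)\ge1+\sup_U(|u|+|v|)$. The network of Proposition \ref{approx} is $K$-regular and satisfies (T1). By Cauchy's estimates it satisfies (T2), and $f[q_\theta]=O(\eta^2)$ on $\Omega$. By \eqref{surr}, the sum in (T3) is at most $(\eta+O(\eta^2))^2+O(\eta^4)\le2\eta^2$. So the system is solvable.

Now take any solution. Put $s_d=r_2(1-\delta)^d$, with $\delta$ chosen so that $s_{D+1}=r_1$. Then $\delta\ge c/m$, so $B\delta^{-1}(1-\delta)^M\to0$ as $m\to\infty$. Suppose that the $w_j$ of layer $d$ are holomorphic and bounded by $CB$ on $U_{s_{d-1}}$. This is true for $d=1$. By (T2), $|\Pi_Mw_j|\le\gamma(1-r_2)^{-2}=\frac14$ on $U_{r_2}$, so \eqref{tail} gives $|w_j|\le\frac12$ on $U_{s_d}$. Since $|\tanh z|\le1$ for $|\operatorname{Im}z|\le\pi/4$, the $w_j$ of the next layer are holomorphic and bounded by $80B$ on $U_{s_d}$. This closes the induction.

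The same step, applied to the outputs minus their central values, gives $|u_\theta|,|v_\theta|\le(K-1)+1$ on $U_{r_1}$. Thus the network is $K$-regular. Then (T3) and \eqref{surr} give $Loss_q+Loss_f\le3\eta^2$, so $Loss\le4\eta^2$.

By Lemma \ref{poly}, (T1)--(T3) consists of $s=O(DM^2)$ polynomial inequalities of degree at most $\beta=24DM$ in $P$ unknowns. They can be written out in $(s\beta)^{O(P)}$ operations from the data, the Taylor coefficients of $\Phi$, and the values and derivatives of $\Phi^{-1}$ at the samples. The algorithm of Basu, Pollack and Roy \cite{BPR} finds a solution of any solvable system of this kind in $s^{P+1}\beta^{O(P)}$ operations. Since $P$, $\log s$ and $\log\beta$ are all $O(m)$, the total is $\e^{O(m^2)}$.
\end{proof}

\subsection{The passage from samples to the whole window}
The first lemma is a variant of the symmetrization argument of Vapnik and Chervonenkis \cite{VC}. It uses Warren's bound in the form of \cite{GJ}: $s\ge P$ real polynomials of degree at most $\beta$ in $P$ variables have at most $(8\e\beta s/P)^P$ sign patterns.

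\begin{lemma}\label{sample}
Let $Y$ be a segment or a rectangle. Let $\psi(\theta,y)$ be continuous on $\R^P\times Y$ and polynomial in $\theta$ of degree at most $\beta\ge1$. Put $S_\theta=\{y:\psi(\theta,y)\le0\}$ and $p=1/(4000\beta)$. The probability that some $S_\theta$ of relative measure less than $p$ contains all of $2P$ independent uniform points is at most $2\cdot5^{-P}$.
\end{lemma}

\begin{proof}
The events involved are projections of Borel sets, hence Lebesgue measurable. Let $n=2P$ and draw $n/p$ further points. If an offending set exists, Markov's inequality shows that it contains at most $2n$ of the new points with conditional probability at least $\frac12$. So it suffices to bound by $5^{-P}$ the probability that some $S_\theta$ contains the first $n$ points and at most $3n$ points in all.

Condition on the unordered set of all $n+n/p\le4P/p$ points. The sets $S_\theta$ cut out at most $(32\e\beta/p)^P$ subsets of it. A given subset of at most $3n$ points contains the first $n$ with probability at most $(3p)^{n}$. The product of these bounds is $(288\e\beta p)^P\le5^{-P}$.
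\end{proof}

Propagation of smallness from measurable sets is well known; see for example \cite{Ves}. We include a proof because we need the dependence on the measure.

\begin{lemma}\label{small}
Let $I$ be a compact real interval in a domain $V\subset\mathbb C$. There are $c,C>0$ with the following property. If $g$ is holomorphic with $|g|\le1$ on $V$, and $|g|\le\delta<1$ on a subset of $I$ of relative measure at least $p$, where $0<p\le\frac12$, then $|g|\le C\delta^{c/\log(1/p)}$ on $I$.
\end{lemma}

\begin{proof}
Divide $I$ into equal intervals of length $\ell$, so small that the discs of radius $6\ell$ centred on $I$ lie in $V$. In one of them the closed set $\{|g|\le\delta\}$ has measure at least $p\ell$. For each $n\ge1$ it therefore contains points $x_0<\dots<x_n$ with gaps at least $p\ell/n$.

Let $V_0$ be the disc of radius $\ell$ about the midpoint of this interval. On $V_0$, the Lagrange interpolant of $g$ at these points is bounded by
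\[
\delta\sum_{j=0}^n\frac{(2n/p)^n}{j!(n-j)!}\le(4\e/p)^n\delta .
\]
Hermite's remainder formula on the concentric circle of radius $5\ell$ bounds the interpolation error on $V_0$ by $\frac543^{-n-1}$. Hence $\sup_{V_0}|g|\le(4\e/p)^n\delta+3^{-n}$, and this also holds for $n=0$. The choice $n=\lfloor\log(1/\delta)/\log(12\e/p)\rfloor$ gives
\[
\sup_{V_0}|g|\le6\,\delta^{\log3/\log(12\e/p)}.
\]
A fixed number of applications of the three-circles theorem carries the bound along $I$.
\end{proof}

\subsection{The error of the learned wave}
\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{sample} with $\beta=24DM$ four times: to $\psi=|f[p_\theta]|^2-\eta$ on $\Omega$, and to $\psi=|p_\theta-q|^2-\eta$ on each data side. The total exceptional probability is at most $8\cdot5^{-P}\le2^{-P}$. Note that $\log(1/p)=O(m)$.

Outside the exceptional event, take a $K$-regular network with $Loss\le4\eta^2$. By \eqref{surr}, $|f[p_\theta]|$ and $|p_\theta-q|$ are at most $C\sqrt P\,\eta\le\sqrt\eta$ at their respective samples. So the four sets $S_\theta$ have relative measure at least $p$. On these sets, $|f[q_\theta]|$ and $|q_\theta-q|$ respectively are at most $2\sqrt\eta$.

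The real and imaginary parts of both functions extend holomorphically to the product domain $U_{r_0}$, with a fixed bound. On the data sides, Lemma \ref{small} applies directly. In $\Omega$, the times whose section of $S_\theta$ has relative measure at least $p/2$ form a set of relative measure at least $p/2$. We apply the lemma first in $x$ at those times, and then in $t$. With $\Gamma$ the union of the data sides, we get
\begin{equation}\label{res}
\delta_m:=\max_\Omega|f[q_\theta]|+\max_\Gamma|q_\theta-q|\le C\exp(-c\,2^m/m^2).
\end{equation}

Let $g=q_\theta-q$ and identify $\mathbb C$ with $\R^2$. The flux $|q|^2q$ is the gradient of $|q|^4/4$. Hence $|q_\theta|^2q_\theta-|q|^2q=\mathsf Ag$, where $\mathsf A$ is the Hessian averaged over the segment from $q$ to $q_\theta$. This matrix is symmetric, and it is bounded in $C^1(\Omega)$ by \eqref{surr}. From $g_t+\ii g_{xx}+(\mathsf Ag)_x=f[q_\theta]$ we obtain
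\[
\partial_t|g|^2=\partial_x\big(2\operatorname{Im}(\bar gg_x)-g\cdot\mathsf Ag\big)-g\cdot\mathsf A_xg+2g\cdot f[q_\theta].
\]
Since $g$ and $g_x$ are bounded, integration in $x$ gives $\frac{d}{dt}\|g\|_{L^2}^2\le C\|g\|_{L^2}^2+C\delta_m$. Gronwall's inequality yields $\|g(\cdot,t)\|_{L^2}^2\le C\delta_m$. The bounds on $g$ and $g_x$ also give $\|g(\cdot,t)\|_{L^\infty}^3\le C\|g(\cdot,t)\|_{L^2}^2$. Now \eqref{rate} follows from \eqref{res}.
\end{proof}

\section{The lower bound for the five localized waves of the DNLS}

The obstruction is that an oscillation cannot be built exactly from real exponentials. This idea underlies Bianconi's theorem that restricted sine is not definable in the real exponential field \cite{Bia}. Yarotsky \cite{Yar} used Khovanskii's bound to limit the expressiveness of networks of fixed size. Here we need a quantitative statement for a single target. In this section constants depend only on the wave, and $M$ is redefined.

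\subsection{The profiles and the tools}
At $t=0$, each wave of \cite{PPC} has the form $\e^{\ii kx}R(x,E)$, with $E=\e^{\kappa x}$ and $R\not\equiv0$ rational. With $\phi=(1+\sqrt5)/2$, the data are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccl}
\hline
wave&$k$&$\kappa$&$R$\\ \hline
rational&$-2$&$1$&$-4(1+4\ii x)/(1-4\ii x)^2$\\
soliton&$-3/2$&$2$&$2\ii(\sinh2x-\frac\ii2\cosh2x)^3/(1-\frac54\cosh^22x)^2$\\
periodic&$-1$&$\ii\sqrt5/2$&$\phi(\phi^2E+1)(E-1)/(E+\phi^2)^2$\\
rogue&$1$&$1$&$(2x^2+1+2\ii x)(3-2x^2-2\ii x)/(2x^2+1-2\ii x)^2$\\
rogue periodic&$-1$&$\ii\sqrt{1562501}/1250$&a polynomial divided by $(A_1+A_2E)^2$\\ \hline
\end{tabular}
\end{center}
In the last row, $A_1,A_2$ are the quadratic coefficients of the two exponentials in the function $\Omega_{21}$ of \cite[Section 4.3]{PPC}. That formula gives
\[
|A_2|\le22(x^2+t^2)+26<400(x^2+t^2)+200\le|\operatorname{Re}A_1|.
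\]
So in every case the denominator of $R$ is nonzero for real $x$ and $E>0$ if $\kappa$ is real, and for real $x$ and $|E|=1$ if $\kappa$ is imaginary. All constants lie in $\mathbb Q(\ii,\sqrt5,\sqrt{1562501})$.

Let $\Sigma$ be the compact set of $\sigma=(x_0,E_0,E_1)$ with $x_0\in[0,\frac12]$, $|E_1|=1$, and $E_0\in[1,3]$ or $|E_0|=1$ according as $\kappa$ is real or imaginary. Define
\[
Q_\sigma(x)=\operatorname{Re}\big[E_1\e^{\ii kx}R(x_0+x,E_0\e^{\kappa x})\big].
\]
These functions include the translates $u(x_0+x,0)$. They are real analytic on $\R$ and extend holomorphically to a common disc about $0$.

Each $Q_\sigma$ takes both signs at arbitrarily large $x$. For real $\kappa$, this holds because the argument of the factor $R$ converges as $x\to\infty$. For $\kappa=\ii\omega$, choose $x_*$ with $R(\cdot,E_0\e^{\kappa x_*})\not\equiv0$. Along $x_*+2\pi n/\omega$ the argument of $R$ converges, while $\e^{\ii kx}$ is dense in the circle because $k/\omega$ is irrational.

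We use four classical results.
\begin{itemize}
\item[(K)] (Khovanskii \cite{Kho}.) Consider $n$ equations in $n$ real unknowns. Suppose that they are polynomial of degree at most $\beta$ in the unknowns, in the exponentials of $l$ linear forms, and in the sines and cosines of $l$ linear forms. They have at most $\beta^n(n\beta+l+1)^{2l}2^{2l^2}$ nondegenerate solutions at which the latter forms lie in $(-\pi/2,\pi/2)$.
\item[(C)] (Cartwright; see \cite[Theorem 2.3]{Hay}.) If $g$ is holomorphic in the unit disc and takes no value more than $M$ times, then $\max_{|x|\le1/2}|g|\le C_M\max_{n\le M}|g^{(n)}(0)|$.
\item[(H)] (Hardy \cite{Har}.) A function on a half-line $(a,\infty)$ built from $x$ and real constants by finitely many arithmetic operations and real exponentials is eventually positive, eventually negative or eventually zero.
\item[(Q)] (Basu, Pollack and Roy \cite{BPR}.) Let a subset of $\R$ be defined by an existential formula with $n$ quantified variables and integer polynomials of degree at most $\beta\ge2$ and bit size at most $\tau$. Then it has a quantifier-free description by integer polynomials of bit size at most $\tau\beta^{O(n)}$.
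\end{itemize}

\subsection{The separation of derivatives}
We restrict the networks to $t=0$ and take the coordinates $\theta$ of Section 2.1 with centre $x=0$.

\begin{lemma}\label{sep}
There is an integer $M\le2^{CN^2}$ with the following property. Let $A\ge2$ be an integer, and suppose that $|z_j^{(n)}(0)|\le A$ for all $j$ and $1\le n\le M$. Then, for every $\sigma\in\Sigma$,
\[
\Delta(\theta,\sigma):=\sum_{n=0}^M|(u_\theta-Q_\sigma)^{(n)}(0)|^2\ge A^{-\exp(CPN^2)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $M$.} Suppose that the $w_j$ of the first $d$ layers are holomorphic with $|w_j|\le\frac12$ on a small disc about $0$. Let $g$ be one of the $w_j$ of the next layer, or $u_\theta-Q_\sigma$ if $d=D$. Write the equation $g(x)=a$ as a system in the complex unknowns $x,w_j,y_j$, using the affine relations between layers and
\[
y_j(\lambda_j\e^{2w_j}+1)=\lambda_j\e^{2w_j}-1,\qquad\lambda_j=\e^{2z_j(0)}>0.
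\]
After clearing denominators and taking real and imaginary parts, this is a system as in (K) with $n,l=O(N)$ and $\beta=O(1)$. Its trigonometric arguments lie in $[-1,1]$. The system is triangular, so simple roots of $g-a$ give nondegenerate solutions.

If $g$ is not constant, all roots are simple for all but countably many $a$. By Rouch\'e's theorem, $g$ then takes no value more than $M$ times in the disc. Here $M\le2^{CN^2}$ does not depend on the disc, on $\theta$ or on $\sigma$.

\emph{Step 2: the infimum of $\Delta$ is positive.} Suppose that it is zero. The constraints and $\Delta$ are semialgebraic. By semialgebraic choice there is a semialgebraic curve $(\theta(s),\sigma(s))$, $s>0$, which satisfies the constraints and along which $\Delta\to0$ as $s\to0$. After replacing $s$ by a power of $s$, its coordinates are convergent Laurent series. The bounded coordinates $c_j(s)$ and $\sigma(s)$ are power series.

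We claim that $|w_j|\le\frac12$ for all $j$ on a disc independent of $s$. In the first layer, $w_j$ is linear with slope at most $A$. If the claim holds up to layer $d$, then Step 1 and (C) bound the $w_j$ of the next layer on half the disc, uniformly in $s$. Schwarz's lemma gives the bound $\frac12$ on a smaller disc, which proves the claim.

One more use of Step 1 and (C) shows that $u_{\theta(s)}\to Q_{\sigma(0)}$ uniformly near $0$. Thus every Taylor coefficient in $x$ of $w_j$ and of $u_{\theta(s)}$ is a bounded Laurent series in $s$. So these functions define formal power series in $(x,s)$, and the $s^0$ term of $u_{\theta(s)}$ is the Taylor series of $Q_{\sigma(0)}$.

Let $\mathcal H$ be the smallest algebra of real analytic functions on $\R$ that contains $1$ and $x$ and is closed under $\tanh$ and under reciprocals of nowhere vanishing members. Identify its members with their Taylor series at $0$. In the first layer, $w_j\in\mathcal H[[s]]$. If $w_j\in\mathcal H[[s]]$ has $s^0$ term $w_{j0}$, expansion about $w_{j0}$ gives $\tanh w_j\in\mathcal H[[s]]$. Also $1+c_j(0)\tanh w_{j0}$ has no real zero, since $|c_j(0)|\le1$. Hence
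\[
y_j=\frac{c_j+\tanh w_j}{1+c_j\tanh w_j}\in\mathcal H[[s]].
\]
The $w_j$ of the next layer are then Laurent series in $s$ over $\mathcal H$. They have no negative powers, so they lie in $\mathcal H[[s]]$. By induction the output does too. Therefore $Q_{\sigma(0)}$ agrees with a member of $\mathcal H$ near $0$, and so on all of $\R$. This contradicts (H).

\emph{Step 3: the size of the infimum.} By $y_j'=(1-y_j^2)z_j'$, the derivatives at $0$ of $z_j$ and $u_\theta$ of orders $1,\dots,M$ are integer polynomials in $\theta$. Their degrees and bit sizes are $(2NM)^{O(1)}$. The derivatives of $Q_\sigma$ are polynomials in the real coordinates of $\sigma$, the two square roots, and the reciprocal of the squared modulus of the denominator. They have rational coefficients and obey the same bounds. The three auxiliary quantities are specified by polynomial conditions of fixed size.

So the half-line of numbers that exceed some admissible value of $\Delta$ has an existential definition with $P+O(1)$ variables, degree $2^{O(N^2)}$ and bit size $2^{O(N^2)}\log A$. By (Q), its endpoint $\inf\Delta$ is a root of a nonzero integer polynomial of bit size $2^{O(PN^2)}\log A$. The endpoint is nonzero by Step 2. Cauchy's lower bound for nonzero roots completes the proof.
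\end{proof}

\subsection{The error of an arbitrary network}
\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that the left side of \eqref{lb} is at most $\eps\in(0,1)$. Put $Y=\log(1/\eps)$ and $\Lambda=N\log(NB)+Y$. We look for a point at which Lemma \ref{sep} applies.

Let $\varphi$ be one of the $z_j$, or $u_\theta-u$, and let $0\le n\le M+1$. After clearing denominators, $\varphi^{(n)}=a$ is a polynomial equation of degree $O(NM)$ in $x$, the $y_j$ and a fixed number of exponential and trigonometric functions. Adjoin the $2N$ equations that define the real unknowns $z_j,y_j$. Then (K) allows at most $2^{CN^3}$ simple roots near $[0,\frac12]$. By considering regular values on both sides of $a$, we see that $\varphi^{(n)}-a$ either vanishes identically or has at most $2^{CN^3}$ zeros in $[0,\frac12]$. This holds for every network of the given architecture.

Hence there is an interval $J_1\subset[0,\frac12]$, of length at least $2^{-CN^3}$, on which each neuron satisfies either $|z_j|\le\Lambda$ throughout or $|z_j|\ge\Lambda$ throughout. Replace each neuron of the second kind by the appropriate constant $\pm1$. That is, absorb this constant into the next biases and set the neuron's own parameters to zero. Since $\tanh$ is $1$-Lipschitz, the remaining $z_j$ and the output change on $J_1$ by at most $2\e^{-2\Lambda}(NB)^N\le\eps$. The new network satisfies
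\[
|z_j|\le\Lambda+1,\qquad|u_\theta-u|\le2\eps\qquad\text{on }J_1 .
\]

For this network, choose $J\subset J_1$ of length at least $2^{-CN^3}$ on which no $\varphi^{(n)}$ with $n\le M+1$ changes sign. Then $|\varphi^{(n)}|$ is monotone on $J$ for $n\le M$. Put $h=|J|/(2M)$. If $[x-h,x+h]\subset J$ and $1\le n\le M$, integration over the half on which $|\varphi^{(n)}|$ is larger gives
\[
h|\varphi^{(n)}(x)|\le2\max_{[x-h,x+h]}|\varphi^{(n-1)}|.
\]
By iteration, the midpoint $x_0$ of $J$ satisfies $|\varphi^{(n)}(x_0)|\le S\max_J|\varphi|$ for $n\le M$. Here $S=(4M/|J|)^M$, so $\log S\le2^{CN^2}$.

Translate $x_0$ to $0$, and apply Lemma \ref{sep} with $\sigma=(x_0,\e^{\kappa x_0},\e^{\ii kx_0})$ and $A=\lceil(\Lambda+1)S\rceil$. This gives
\[
(M+1)(2\eps S)^2\ge A^{-\exp(CPN^2)}.
\]
Taking logarithms and using $\log(1+Y)\le\sqrt Y$, we find $Y\le\exp(CPN^2)(\log\log B+\sqrt Y)$. As $\log\log B\ge1$, it follows that $Y\le\exp(CPN^2)\log\log B$ with a larger $C$. This is \eqref{lb}.
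\end{proof}

\section{Conclusion}

We have proved that an IPINN of width $40$ can learn every solution of Darboux type of the DNLS, on any bounded window, with an error that is doubly exponentially small in its depth and in the number of samples. This covers the five waves of \cite{PPC} and their analogues of every order.

Compared with the experiments of \cite{PPC}, the theorem shows that neither the level $10^{-2}$ nor the short time windows are intrinsic limits, once the depth may grow and training is global. The window affects $c$, $K$, $\rho$ and the threshold for $m$, but not the factor $C_0$ in the depth. Compared with the general estimates for analytic functions, the required size falls from a power of $\log(1/\eps)$ to $\log\log(1/\eps)$. For the five waves, with weights in the range stated after Theorem \ref{lower}, the least possible depth lies between $c(\log\log(1/\eps))^{1/3}$ and $C\log\log(1/\eps)$. The exact exponent remains open.

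These results have limits. The constants are not evaluated, no computations are reported, and nothing is claimed about L-BFGS or about the particular nine-layer network of \cite{PPC}. The weights are large, so the networks need high-precision arithmetic. The operation count is smaller than every power of $1/\eps$, but it exceeds every power of $\log(1/\eps)$. The gain is therefore in neurons and data, not in running time. Whether a gradient or Gauss--Newton method can attain the same rate is a question for further research.

\begin{thebibliography}{99}\small
\bibitem{RPK} M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019) 686--707.
\bibitem{JKK} A. D. Jagtap, K. Kawaguchi, G. E. Karniadakis, Locally adaptive activation functions with slope recovery for deep and physics-informed neural networks, Proc. R. Soc. A 476 (2020) 20200334.
\bibitem{KN} D. J. Kaup, A. C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978) 798--801.
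\bibitem{XHW} S. W. Xu, J. S. He, L. H. Wang, The Darboux transformation of the derivative nonlinear Schr\"odinger equation, J. Phys. A 44 (2011) 305203.
\bibitem{GLL} B. L. Guo, L. M. Ling, Q. P. Liu, High-order solutions and generalized Darboux transformations of derivative nonlinear Schr\"odinger equations, Stud. Appl. Math. 130 (2013) 317--344.
\bibitem{PLC} J. C. Pu, J. Li, Y. Chen, Solving localized wave solutions of the derivative nonlinear Schr\"odinger equation using an improved PINN method, arXiv:2101.08593.
\bibitem{PPC} J. C. Pu, W. Q. Peng, Y. Chen, The data-driven localized wave solutions of the derivative nonlinear Schr\"odinger equation by using improved PINN approach, arXiv:2106.14493.
\bibitem{WC} J. Webb, C. Cartis, Robust and accurate physics-informed neural networks, arXiv:2612.19408.
\bibitem{MM} S. Mishra, R. Molinaro, Estimates on the generalization error of physics-informed neural networks for approximating PDEs, IMA J. Numer. Anal. 43 (2023) 1--43.
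\bibitem{DJM} T. De Ryck, A. D. Jagtap, S. Mishra, Error estimates for physics-informed neural networks approximating the Navier--Stokes equations, IMA J. Numer. Anal. 44 (2024) 83--119.
\bibitem{ACFMV} M. \'A. Alejo, L. Cossetti, L. Fanelli, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in nonlinear Schr\"odinger equations placed on unbounded domains, preprint (2024).
\bibitem{FMV} R. Freire, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in generalized KdV equations placed on unbounded domains, arXiv:2601.00779.
\bibitem{DLM} T. De Ryck, S. Lanthaler, S. Mishra, On the approximation of functions by tanh neural networks, Neural Networks 143 (2021) 732--750.
\bibitem{OSX} J. A. A. Opschoor, C. Schwab, C. Xenophontos, Neural networks for singular perturbations, arXiv:2401.06656.
\bibitem{KBKCS} A. Kratsios, S. Brugiapaglia, B. J. Kim, G. Cousins, H. S\'aez de Oc\'ariz Borde, Algorithmic foundations of deep learning: complexity-theoretic rates and a characterization of universal approximation, arXiv:2606.26705.
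\bibitem{BNT} N. Boull\'e, Y. Nakatsukasa, A. Townsend, Rational neural networks, Adv. Neural Inf. Process. Syst. 33 (2020).
\bibitem{TT} M. Tang, A. Townsend, Rational neural networks have expressivity advantages, arXiv:2602.12390.
\bibitem{HZ} W. Huang, H. Zhang, Neural approximation by function composition: rigidity and doubly exponential convergence, arXiv:2609.25874.
\bibitem{DBB} N. Doum\`eche, G. Biau, C. Boyer, On the convergence of PINNs, arXiv:2305.01240.
\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, On the combinatorial and algebraic complexity of quantifier elimination, J. ACM 43 (1996) 1002--1045.
\bibitem{Pin} A. Pinkus, Approximation theory of the MLP model in neural networks, Acta Numer. 8 (1999) 143--195.
\bibitem{Bre} R. P. Brent, Fast multiple-precision evaluation of elementary functions, J. ACM 23 (1976) 242--251.
\bibitem{BB} J. M. Borwein, P. B. Borwein, Pi and the AGM, Wiley, 1987.
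\bibitem{VC} V. N. Vapnik, A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, Theory Probab. Appl. 16 (1971) 264--280.
\bibitem{GJ} P. W. Goldberg, M. R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, Mach. Learn. 18 (1995) 131--148.
\bibitem{Ves} S. Vessella, A continuous dependence result in the analytic continuation problem, Forum Math. 11 (1999) 695--703.
\bibitem{Bia} R. Bianconi, Nondefinability results for expansions of the field of real numbers by the exponential function and by the restricted sine function, J. Symbolic Logic 62 (1997) 1173--1178.
\bibitem{Yar} D. Yarotsky, Elementary superexpressive activations, arXiv:2102.10911.
\bibitem{Kho} A. G. Khovanskii, Fewnomials, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.
\bibitem{Hay} W. K. Hayman, Multivalent Functions, 2nd ed., Cambridge Univ. Press, 1994.
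\bibitem{Har} G. H. Hardy, Orders of Infinity, Cambridge Univ. Press, 1910.
\end{thebibliography}

\end{document}
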